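\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.4in,right=1.4in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}

\title[Demazure products and the coefficient of $q$]{Demazure products and the coefficient of $q$ in Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barkley, Gaetz, and Lam that, in any Coxeter group, the $d$-invariant of a Bruhat interval is the least size of a diamond-generating set. The proof uses no reflection orders and no enumeration of paths. The diamonds it needs are found by comparing ordinary products with Demazure products.
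\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Combinatorial Invariance Conjecture}
To each interval $[u,v]$ in the Bruhat order of a Coxeter group $W$, Kazhdan and Lusztig \cite{KL} attached polynomials $P_{u,v}(q)$ and $R_{u,v}(q)$. These are defined by recurrences involving multiplication in $W$. The \emph{Combinatorial Invariance Conjecture} of Lusztig and Dyer \cite{Dyer-thesis} predicts that they can nevertheless be recovered from the isomorphism type of the poset $[u,v]$.

The first nontrivial coefficient of either polynomial is governed by the \emph{$d$-invariant}, the integer $d_{u,v}$ in the expansion
\[
R_{u,v}(q)=q^{\ell(u,v)}-d_{u,v}\,q^{\ell(u,v)-1}+\cdots .
\]
Patimo \cite{Patimo} proposed that $d_{u,v}$ equals $g_{u,v}$, the least number of edges from which the Bruhat graph of $[u,v]$ can be rebuilt by completing $4$-cycles (see Definition~\ref{def:diamond}). Our purpose is to give a simpler proof that this is so.

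\begin{theorem}[Barkley--Gaetz--Lam \cite{BGL}]\label{thm:main}
For every Coxeter group $W$ and all $u\le v$ in $W$, we have $d_{u,v}=g_{u,v}$.
\end{theorem}

\begin{corollary}[\cite{Patimo,BGL}]\label{cor:q}
The coefficient of $q$ in $P_{u,v}$ is the number of coatoms of $[u,v]$ minus $g_{u,v}$. In particular, it depends only on the poset $[u,v]$.
\end{corollary}

Patimo showed that $d_{u,v}\le g_{u,v}$ always holds, by means of a linear-algebraic formula for $d_{u,v}$ due to Dyer \cite{Dyer-q}. He obtained equality for finite simply-laced groups from the generalized lifting property \cite{TW,CS}. The inequality $g_{u,v}\le d_{u,v}$ for arbitrary $W$ is the contribution of \cite{BGL}. Proofs of the full Combinatorial Invariance Conjecture have since been announced \cite{OpenAI,GGZZ}. Invariance by itself does not identify $d_{u,v}$ with $g_{u,v}$, and we do not use those works.

\subsection{Ladders from Demazure products}
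We keep the plan of \cite{BGL}. One chooses an atom $x$ of $[u,v]$ for which $d_{u,v}-d_{x,v}$ is $0$ or $1$. When the difference is $0$, one must show that the edge from $u$ to $x$ is generated by the edges of $[x,v]$, and this is done by descending a ladder of $4$-cycles. Such ladders already appear in \cite{Patimo}.

The difficulty is to find the ladder. In \cite{BGL}, one rail is an increasing path for a suitable reflection order. Its existence comes from Dyer's path formula \cite{Dyer-shellings}, the lexicographic minimality of increasing chains, and a count of diverging paths. The other rail, the \emph{supporting chain}, is built by a further induction, which conjugates the reflection order and tracks descents along the path through several cases.

What is new here is that both rails can simply be written down. They are
\[
pw_0,\ pw_1,\ pw_2,\ \dots\qquad\text{and}\qquad p*w_0,\ p*w_1,\ p*w_2,\ \dots,
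\]
where $p$ is a prefix of $v$, the $w_i$ form a saturated chain, and $*$ is the Demazure product. The second rail stays above $x$ because $*$ preserves Bruhat order. This observation replaces all of the steps just listed.

Our proof of Theorem~\ref{thm:main}, including the known inequality $d_{u,v}\le g_{u,v}$, assumes only textbook facts: the subword, chain, and lifting properties of Bruhat order, the shellability of Bruhat intervals, and the basic properties of the geometric representation.

\subsection{Outline}
Section~\ref{sec:prelim} collects known facts about Demazure products, diamonds, and the $d$-invariant. Section~\ref{sec:upper} contains the new argument, which proves $g_{u,v}\le d_{u,v}$. Section~\ref{sec:lower} gives a direct proof of the opposite inequality and deduces Corollary~\ref{cor:q}.

\section{Preliminaries}\label{sec:prelim}

Let $(W,S)$ be a Coxeter system with set of reflections $T$ and length function $\ell$. Each Bruhat interval lies in a finitely generated standard parabolic subgroup, so we assume that $S$ is finite. We put $\ell(u,v)=\ell(v)-\ell(u)$ and write $\lessdot$ for the cover relation. A product $a_1\cdots a_k$ in $W$ is \emph{reduced} if its length is $\ell(a_1)+\cdots+\ell(a_k)$.

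\subsection{Bruhat order and the Demazure product}
Our reference for Coxeter groups is \cite{BB}. Bruhat intervals are finite and graded by $\ell$. We use the lifting property \cite[Prop.~2.2.7]{BB} in the following form: for each $s\in S$,
\begin{equation}\label{eq:lifting}
y\mapsto\min(y,sy)\quad\text{and}\quad y\mapsto\max(y,sy)\quad\text{are order-preserving.}
\end{equation}

Let $V$ be the geometric representation of $W$, of dimension $|S|$, and let $\alpha_t\in V$ be the positive root of $t\in T$. The roots of two different reflections are linearly independent, and $t$ acts trivially on $V/\RR\alpha_t$. Moreover $w\alpha_t=\pm\alpha_{wtw^{-1}}$, with positive sign exactly when $w<wt$ \cite[Ch.~4]{BB}.

The \emph{Bruhat graph} has an edge $y\to z$ whenever $zy^{-1}\in T$ and $\ell(y)<\ell(z)$. The difference $\ell(y,z)$ is then odd, and the edges with $\ell(y,z)=1$ are the cover relations.

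\begin{lemma}[{\cite[Lem.~2.2.10]{BB}}]\label{lem:insert}
If $t\in T$ satisfies $a<at$ and $b<tb$, then $ab\to atb$.
\end{lemma}

\begin{proof}
The root $\beta=a\alpha_t$ is positive and belongs to the reflection $r=ata^{-1}$. Since $(ab)^{-1}\beta=b^{-1}\alpha_t$ is positive as well, we have $ab<rab=atb$.
\end{proof}

Taking $a=s\in S$ and $t\ne s$, we find that
\begin{equation}\label{eq:translate}
\text{if } y\to z \text{ and } z\neq sy, \text{ then } sy\to sz.
\end{equation}

\begin{lemma}[See {\cite[Lem.~1]{He}}]\label{lem:demazure}
For $p,w\in W$, the set $\{ab\mid a\le p,\ b\le w\}$ has a greatest element $p*w$. This element is a reduced product $p'w$ for some $p'\le p$.
\end{lemma}

\begin{proof}
We induct on $\ell(p)$, the case $p=e$ being clear. Let $p=sp_1>p_1$ with $s\in S$. Let $M$ be the corresponding set for $p_1$, and let $m=p_1'w$ be its greatest element. By the subword property the set for $p$ is $M\cup sM$, and by \eqref{eq:lifting} its greatest element is $\max(m,sm)$. Take $p'=p_1'$ if $sm<m$, and $p'=sp_1'$ otherwise.
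\end{proof}

The element $p*w$ is the \emph{Demazure product}. By the lemma, it is order-preserving in each argument and satisfies $pw\le p*w$, with equality when $pw$ is reduced.

\subsection{Diamonds}
Let $E_{u,v}$ be the set of edges of the Bruhat graph with both ends in $[u,v]$, regarded as unordered pairs. A \emph{diamond} of $[u,v]$ is any $4$-cycle formed by edges of $E_{u,v}$.

\begin{definition}[Patimo {\cite[\S4]{Patimo}}]\label{def:diamond}
A set $F\subseteq E_{u,v}$ is \emph{diamond-closed} if every diamond with two adjacent edges in $F$ has all four edges in $F$. The \emph{diamond-closure} of a set is the intersection of the diamond-closed sets containing it. A set \emph{diamond-generates} $[u,v]$ if its diamond-closure is $E_{u,v}$, and $g_{u,v}$ is the least size of such a set.
\end{definition}

If $u\le x\le v$, then every diamond of $[x,v]$ is a diamond of $[u,v]$. So a diamond-closed subset of $E_{u,v}$ which contains a diamond-generating set for $[x,v]$ contains all of $E_{x,v}$.

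The next lemma is known \cite[\S4]{Patimo}. The path of three edges in its proof goes back to Dyer \cite{Dyer-graph}.

\begin{lemma}\label{lem:atom}
If $u\lessdot x\le v$, then $E_{x,v}$ and the edge $\{u,x\}$ together diamond-generate $[u,v]$.
\end{lemma}

\begin{proof}
The diamond-closure $F$ of these edges contains the edges of a maximal chain of $[u,v]$. Since $[u,v]$ is shellable \cite{BW}, any maximal chain can be turned into any other by changing one element at a time. Each change trades two adjacent edges of a diamond for the other two, so $F$ contains every cover relation.

Now let $y\to z$ be an edge with $\ell(y,z)>1$. We claim that there is a path $y\to a\to b\to z$. Its edges are shorter than $y\to z$ and form a diamond with it, so the lemma then follows by induction on $\ell(y,z)$.

We prove the claim by induction on $\ell(z)$. Choose $s\in S$ with $sz<z$, so that $sy\to sz$ by \eqref{eq:translate}. If $sy>y$, take $y\to sy\to sz\to z$. If $sy<y$, then induction gives a path $sy\to a\to b\to sz$. If $a=y$, take $y\to b\to sz\to z$. Otherwise $y\to sa$ by \eqref{eq:translate}. We then take $y\to b\to sz\to z$ again if $b=sa$, and $y\to sa\to sb\to z$ if $b\ne sa$.
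\end{proof}

\subsection{The $d$-invariant}
The $R$-polynomials \cite{KL} are determined by $R_{v,v}=1$, by $R_{u,v}=0$ for $u\not\le v$, and by the following rule for $u\le v$ and $s\in S$ with $sv<v$:
\[
R_{u,v}=\begin{cases}R_{su,sv}&\text{if } su<u,\\ (q-1)R_{u,sv}+qR_{su,sv}&\text{if } su>u.\end{cases}
\]
It follows that $R_{u,v}$ is monic of degree $\ell(u,v)$ when $u\le v$. Reading off the next coefficient gives $d_{v,v}=0$ and, for $u\le v$ and $sv<v$,
\begin{equation}\label{eq:drec}
d_{u,v}=\begin{cases}
d_{su,sv}&\text{if } su<u,\\
d_{u,sv}&\text{if } su>u \text{ and } su\le sv,\\
d_{u,sv}+1&\text{if } su>u \text{ and } su\not\le sv.
\end{cases}
\end{equation}
Applying the first case to the letters of $p$ one at a time, we get
\begin{equation}\label{eq:cancel}
d_{pa,pb}=d_{a,b}\quad\text{if $a\le b$ and both $pa$ and $pb$ are reduced.}
\end{equation}

\section{Ladders of diamonds}\label{sec:upper}

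\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:upper} below gives $g_{u,v}\le d_{u,v}$, and Proposition~\ref{prop:lower} gives $d_{u,v}\le g_{u,v}$.
\end{proof}

We first choose an atom of $[u,v]$, by cancelling common left descents of $u$ and $v$ until we meet a descent of $v$ alone. This is the familiar greedy construction of a distinguished subexpression \cite{Deodhar}, stopped at the first omitted letter. The resulting atom is the one used in \cite{BGL}.

\begin{lemma}\label{lem:prefix}
Let $u<v$. There are reduced factorizations $u=pu'$ and $v=psv'$ with $s\in S$, $u'<su'$, and $u'\le v'$. The product $x=psu'$ is then reduced, $u\lessdot x\le v$, and the reflection $t=xu^{-1}$ satisfies $tv<v$.
\end{lemma}

\begin{proof}
We induct on $\ell(v)$. Choose $r\in S$ with $rv<v$. If $ru>u$, then $u\le rv$ by \eqref{eq:lifting}, and we take $p=e$ and $s=r$. If $ru<u$, then $ru<rv$ by \eqref{eq:lifting}, and we multiply the factorizations of $ru$ and $rv$ on the left by $r$.

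Since $p<ps$ and $u'<su'$, Lemma~\ref{lem:insert} gives $u\to x$. As $\ell(x)\le\ell(p)+1+\ell(u')=\ell(u)+1$, this edge is a cover and $psu'$ is reduced. Finally, $x\le (ps)*v'=v$, and $tv=pv'$ is shorter than $v$.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:ladder}
Let $v=pv'$ be a reduced product, and let $w\le v'$ satisfy $\ell(pw)=\ell(p)+\ell(w)-2$. Put
\[
y=pw\qquad\text{and}\qquad x=p*w.
\]
Then $y\lessdot x\le v$, and $E_{x,v}$ diamond-generates $[y,v]$.
\end{proposition}

\begin{proof}
Write $x=p'w$ as in Lemma~\ref{lem:demazure}. This product is reduced and $pw$ is not, so $p'<p$. Hence $x\ne y$ and $\ell(x)\le\ell(y)+1$. Since $y\le x\le p*v'=v$, the first assertion follows.

For the second we induct on $\ell(w,v')$. Let $F$ be the diamond-closure of $E_{x,v}$ in $E_{y,v}$. By Lemma~\ref{lem:atom}, it suffices to show that $\{y,x\}\in F$.

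We have $w\ne v'$, because $pv'$ is reduced. Applied to $w<v'$, Lemma~\ref{lem:prefix} provides a reflection $t$ with $w\lessdot tw\le v'$ and $tv'<v'$. Then $p<pt$, since otherwise $v=(pt)(tv')$ would be shorter than $\ell(p)+\ell(v')$. Put
\[
y^+=ptw\qquad\text{and}\qquad x^+=p*(tw).
\]
Lemma~\ref{lem:insert} gives $y\to y^+$. The inequalities $p'<p<pt$ give $y^+\neq x$. The monotonicity of $*$ gives $x\le x^+\le v$. Since $\ell(y^+)\le\ell(p)+\ell(w)+1=\ell(y)+3$, there are two cases. In each we find an element $c\gtrdot x$ with $\{x,c\},\{c,y^+\}\in F$.

\smallskip
\emph{Case 1: $\ell(y,y^+)=3$.} The product of $p$ and $tw$ is reduced, so $y^+=x^+$. Thus $x\le y^+\le v$ and $\ell(x,y^+)=2$. Choose $c$ with $x\lessdot c\lessdot y^+$. Both edges lie in $E_{x,v}$.

\smallskip
\emph{Case 2: $\ell(y,y^+)=1$.} Now $\ell(ptw)=\ell(p)+\ell(tw)-2$, so the inductive hypothesis applies to $tw$. It says that $y^+\lessdot x^+$ and that $E_{x^+,v}$ diamond-generates $[y^+,v]$. As $E_{x^+,v}\subseteq E_{x,v}\subseteq F$, we get $\{x^+,y^+\}\in F$. Also $x\le x^+$ and $\ell(x,x^+)=1$, so $\{x,x^+\}\in E_{x,v}$. Take $c=x^+$.

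\smallskip
In both cases $y,x,c,y^+$ are the four vertices, in cyclic order, of a diamond of $[y,v]$ whose two edges at $c$ lie in $F$. Therefore $\{y,x\}\in F$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $u\le v$, we have $g_{u,v}\le d_{u,v}$.
\end{theorem}

\begin{proof}
We induct on $\ell(u,v)$. Both sides vanish if $u=v$. Otherwise take $u=pu'$, $v=psv'$, and $x=psu'$ from Lemma~\ref{lem:prefix}. By \eqref{eq:cancel},
\[
d_{u,v}=d_{u',sv'}\qquad\text{and}\qquad d_{x,v}=d_{u',v'}.
\]

If $su'\not\le v'$, then $d_{u,v}=d_{x,v}+1$ by \eqref{eq:drec}, while $g_{u,v}\le g_{x,v}+1$ by Lemma~\ref{lem:atom}.

If $su'\le v'$, then $d_{u,v}=d_{x,v}$ by \eqref{eq:drec}. The product $u=(ps)(su')$ has length $\ell(ps)+\ell(su')-2$, so Proposition~\ref{prop:ladder} applies with $ps$ and $su'$ in place of $p$ and $w$. The element $(ps)*(su')$ covers $u$ and lies weakly above $p(su')=x$, so it equals $x$. Hence $E_{x,v}$ diamond-generates $[u,v]$, and $g_{u,v}\le g_{x,v}$.

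In either case, the inductive hypothesis $g_{x,v}\le d_{x,v}$ completes the proof.
\end{proof}

\begin{example}\label{ex:ladder}
In $S_4$, let $p=s_1s_2$ and $v'=s_1s_3s_2$. Starting from $w=s_2$, the induction in Proposition~\ref{prop:ladder} can follow the chain $s_2\lessdot s_1s_2\lessdot v'$. The ordinary products with $p$ are $s_1$, $s_2s_1$, $v$, and the Demazure products are $s_1s_2$, $s_1s_2s_1$, $v$. In Figure~\ref{fig:ladder}, the upper diamond comes from Case 1 and the lower one from Case 2.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=0.95]
\node (y0) at (0,0) {$y=s_1$};
\node (y1) at (-1.8,1) {$s_2s_1$};
\node (x0) at (1.8,1) {$x=s_1s_2$};
\node (x1) at (1.8,2) {$s_1s_2s_1$};
\node (c) at (1.8,3) {$s_1s_2s_1s_3$};
\node (v) at (0,4) {$v$};
\draw[thick] (y0) -- (y1) -- (v);
\draw[thick,red] (x0) -- (x1) -- (c) -- (v);
\draw[dashed] (y0) -- (x0);
\draw[dashed] (y1) -- (x1);
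\end{tikzpicture}
\caption{The ladder of Example~\ref{ex:ladder}. The red edges lie in $E_{x,v}$. They generate the upper dashed rung, and then the lower one.}
\label{fig:ladder}
\end{figure}

\begin{remark}
The generating set we obtain consists of cover relations from a single maximal chain. As in \cite[\S2.3]{BGL}, it still generates all cover relations if the only diamonds allowed are the intervals of length two. Indeed, the one other diamond used to produce a cover relation is that of Case 1. There the edge $y\to y^+$ forces $[y,y^+]$ to have just two atoms $x,x'$ and two coatoms (see the proof of \cite[Prop.~3.3]{Dyer-graph}). So the intervals $[x',y^+]$ and $[y,c]$ can be used instead.
\end{remark}

\section{The lower bound}\label{sec:lower}

The statements in this section are known. Proposition~\ref{prop:dim} is due to Dyer \cite{Dyer-q} and was reproved with moment graph sheaves in \cite{Patimo}. Proposition~\ref{prop:lower} and its deduction are Patimo's. We include short proofs to keep the argument self-contained. The function $h$ below is borrowed from the standard splitting of the structure algebra of a moment graph over its $s$-invariants (see \cite{Fiebig}).

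For $K\subseteq W$, let $Z(K)$ be the vector space of functions $f\colon K\to V$ such that
\[
f(y)-f(yt)\in\RR\alpha_t\qquad\text{whenever } t\in T \text{ and } y,yt\in K.
\]

\begin{proposition}\label{prop:dim}
For all $u\le v$, we have $\dim Z([u,v])=|S|+d_{u,v}$.
\end{proposition}

\begin{proof}
This is clear when $u=v$, so it is enough to show that the dimensions obey \eqref{eq:drec}. Suppose that $u\le v$, $su>u$, and $sv<v$. Let $I=[u,v]$, and let $J$ be either $[u,sv]$ or $[su,v]$. We will show that
\begin{equation}\label{eq:IJ}
\dim Z(I)-\dim Z(J)=\begin{cases}0&\text{if } su\le sv,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
For $J=[u,sv]$, this gives the last two cases of \eqref{eq:drec}. Comparing the two choices of $J$ gives $\dim Z([su,v])=\dim Z([u,sv])$, which is the first case for the pair $su\le v$.

By \eqref{eq:lifting}, we have $sI=I$, and each $y\in I$ satisfies $\min(y,sy)\in[u,sv]$ and $\max(y,sy)\in[su,v]$. For $K\in\{I,J\}$, put $K^s=K\cap sK$, and let $Z_0(K)$ consist of those $f\in Z(K)$ with $f(y)=f(sy)$ for all $y\in K^s$.

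\smallskip
\emph{Step 1: restriction $Z_0(I)\to Z_0(J)$ is an isomorphism.} Every pair $\{y,sy\}\subseteq I$ meets $J$, so each $f\in Z_0(J)$ has a unique $s$-invariant extension to $I$. We must check the defining condition on each edge $y\to yt$ of $I$. It is trivial if $yt=sy$. Otherwise $sy\to syt$ is also an edge, by \eqref{eq:translate}, and it imposes the same condition. One of these two edges lies in $J$: the one with the lower head if $J=[u,sv]$, and the one with the higher tail if $J=[su,v]$. So the condition holds.

\smallskip
\emph{Step 2: $Z_0(K)$ has codimension one in $Z(K)$ if $K^s\neq\varnothing$.} First, $K^s$ induces a connected subgraph of the Bruhat graph. This is clear for $K=I$. If $K=[u,sv]$ and $y\in K^s$, then the interval $[u,\max(y,sy)]$ is $s$-stable by \eqref{eq:lifting}, so it lies in $K^s$, and it contains both $y$ and $u$. If $K=[su,v]$, use $[\min(y,sy),v]$ in the same way.

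Let $h(y)=y^{-1}\alpha_s$. Then $h(yt)=th(y)$, so $h\in Z(K)$, and $h(sy)=-h(y)$. Up to sign, $h(y)$ is the root of the reflection $y^{-1}sy$. Given $f\in Z(K)$, we may therefore define $c\colon K^s\to\RR$ by
\[
f(y)-f(sy)=c(y)\,h(y),
\]
and we have $c(sy)=c(y)$. Suppose that $y,yt\in K^s$ with $t\in T$ and $yt\ne sy$. Modulo $\RR\alpha_t$ we have $f(y)\equiv f(yt)$, $f(sy)\equiv f(syt)$, and $h(y)\equiv h(yt)\not\equiv0$. Hence $c(y)=c(yt)$. By connectedness, $c$ is constant. Its value is a linear functional of $f$ with kernel $Z_0(K)$, and this functional equals $2$ at $h$. This proves Step 2.

\smallskip
If $K^s=\varnothing$, then of course $Z_0(K)=Z(K)$. Now $I^s$ is nonempty, while \eqref{eq:lifting} shows that $J^s$ is nonempty exactly when $su\le sv$. So Steps 1 and 2 give \eqref{eq:IJ}.
\end{proof}

\begin{proposition}\label{prop:lower}
For all $u\le v$, we have $d_{u,v}\le g_{u,v}$.
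\end{proposition}

\begin{proof}
For $f\in Z([u,v])$, let $E(f)$ be the set of edges in $E_{u,v}$ whose two ends have the same value under $f$. This set is diamond-closed. Indeed, if $a,b,c,y$ is a diamond with $f(a)=f(b)=f(c)$, then $f(y)-f(a)$ is a multiple of the roots of both $y^{-1}a$ and $y^{-1}c$. These reflections are different, so $f(y)=f(a)$.

Let $F$ diamond-generate $[u,v]$. Requiring $F\subseteq E(f)$ imposes at most $|F|$ linear conditions on $f$. These conditions force $E(f)=E_{u,v}$, so that $f$ is constant. Hence $\dim Z([u,v])-|F|\le|S|$, and $d_{u,v}\le|F|$ by Proposition~\ref{prop:dim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:q}]
The Kazhdan--Lusztig polynomials \cite{KL} satisfy $P_{x,v}(0)=1$ for $x\le v$, $P_{v,v}=1$, $\deg P_{x,v}<\ell(x,v)/2$ for $x<v$, and
\[
q^{\ell(u,v)}P_{u,v}(q^{-1})=\sum_{x\in[u,v]}R_{u,x}(q)\,P_{x,v}(q).
\]
Compare the coefficients of $q^{\ell(u,v)-1}$. On the left we get the coefficient of $q$ in $P_{u,v}$. On the right, $x=v$ contributes $-d_{u,v}$, each coatom contributes $1$, and the remaining terms have smaller degree. Theorem~\ref{thm:main} now gives the formula. The last assertion holds because the poset $[u,v]$ determines its unlabeled Bruhat graph \cite[Prop.~3.3]{Dyer-graph}.
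\end{proof}

\end{document}
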